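# The supercritical mixing conjecture for lattice triangulations: true for squares, false for long rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each triangulation of an $m\times n$ lattice rectangle the weight $\lambda^{\text{total edge length}}$. Caputo, Martinelli, Sinclair and Stauffer conjectured that for every $\lambda>1$ the edge-flip dynamics has mixing time $\exp(\Omega(mn(m+n)))$. We prove this for squares and near-squares. For the square, the mixing time is $\exp(\Theta(n^3))$, where the previous lower bound was $\exp(\Omega(n))$. We also show that the conjecture is false for general rectangles.

## 1. Introduction

Let $\Omega_{m,n}$ be the set of triangulations of $[0,n]\times[0,m]$ whose vertices are all the integer points of the rectangle. For a segment $e$, let $w(e)$ and $h(e)$ be the lengths of its horizontal and vertical projections, and let $\ell=w+h$. Put
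$$H(\sigma)=\sum_{e\in\sigma}\ell(e),\qquad \pi(\sigma)=\lambda^{H(\sigma)}/Z .$$
The *flip dynamics* picks a uniformly random edge of $\sigma$. If its two triangles form a strictly convex quadrilateral, let $\sigma'$ use the other diagonal. The chain moves to $\sigma'$ with probability $\pi(\sigma')/(\pi(\sigma)+\pi(\sigma'))$. Let $T_{\rm mix}$ be the mixing time to total variation distance $1/4$.

**Previous results.** Conjecture 1.1(b) of [CMSS15] states that for every fixed $\lambda>1$,
$$T_{\rm mix}=\exp(\Omega(mn(m+n))).\tag{1}$$
The best lower bounds I know are from the same paper: $\exp(\Omega(m+n))$ in general, and $\exp(\Omega(n^2/m))$ when $n>m^2$. These give (1) only for rectangles with one side bounded. The later papers [CMSS16, St17] treat $\lambda<1$. One version of [SS20] announces a separate proof of one of the bounds conjectured in [CMSS15], but I know of no available account of it.

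**New results.** Fix $\lambda>1$.

**Theorem 1.** If $m,n\to\infty$ with $m/n\to r\in(25/26,1]$, then
$$\log T_{\rm mix}\ \ge\ \Big(\frac{26r-25}{75}-o(1)\Big)\,mn^2\log\lambda .$$
The same bound holds for every irreducible $\pi$-reversible chain that changes $o(n^2)$ edges per step.

**Theorem 2.** If $m,n\to\infty$ with $m/n\to r\in(0,1]$, then the flip dynamics satisfies
$$\log T_{\rm mix}\ \le\ \big(\tfrac32+o(1)\big)\,m^2n\log\lambda .$$

**Corollary 3.** For the $n\times n$ square, $T_{\rm mix}=\exp(\Theta(n^3))$, as conjectured. However, there is a sequence of rectangles with $T_{\rm mix}=\exp(o(mn(m+n)))$, so (1) is false in general.

For the second assertion, take $n=jm$. Theorem 2 gives $\log T_{\rm mix}\le \frac{2\log\lambda}{j+1}\,mn(m+n)$ once $m\ge m_0(j)$. Now let $j\to\infty$.

I do not decide whether (1) holds for a fixed ratio $r\le 25/26$ with a constant depending on $r$. By Theorem 2, any such constant is $O(r)$.

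**Method.** Theorem 1 follows the topological obstruction method of Randall [R06], in the form used by Liu [L18] for the six-vertex model. There, two symmetric phases contain crossings that cannot coexist. Every path between the phases therefore meets a fault state, and fault states have small weight. Here the crossings are long rising or falling segments, and a fault state is one in which the longest segments of the two kinds are tied.

The main difficulty is that the optimal triangulations are not known explicitly. We use the horocycle flow to show that the relevant upper and lower bounds involve the same unknown constant. The same result lets us flatten any triangulation gradually, which gives Theorem 2.

**Conventions and quoted results.** Two segments *cross* if they are not parallel and their relative interiors meet. This is an open condition. A segment is *primitive* for a lattice if its endpoints, and no other points of it, are lattice points. Area is denoted $|\cdot|$.

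- **(F1)** The edge midpoints of any triangulation are the $N=3mn+m+n$ points of $(\frac12\mathbb Z)^2\setminus\mathbb Z^2$ in the rectangle. Also $\#\Omega_{m,n}\le 8^{mn}$ [A03].
- **(F2)** Every noncrossing family of primitive segments in the rectangle extends to a triangulation. Any two extensions are joined by flips that preserve the family [CMSS15, §§2–3].
- **(F3)** Given finitely many disjoint segments and a direction, one of the segments can be translated to infinity in that direction without meeting the others [GY80].
- **(F4)** A Haar-random lattice in $SL_2(\mathbb R)/SL_2(\mathbb Z)$ has on average $|B|$ nonzero points in a Borel set $B$ [Si45]. Every nontrivial shear acts ergodically on this space [M66].

We also use Kingman's ergodic theorem [K68] and the standard bottleneck and canonical path bounds [LPW09].

## 2. Mixing time and energy barriers

Write $\Omega=\Omega_{m,n}$. Following Holley and Stroock [HS88], define
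$$D=\max_{\sigma,\tau\in\Omega}\ \min_{\Gamma}\Big(\min\{H(\sigma),H(\tau)\}-\min_{\xi\in\Gamma}H(\xi)\Big),$$
where $\Gamma$ ranges over flip paths from $\sigma$ to $\tau$.

**Lemma 4.** $\log T_{\rm mix}=D\log\lambda+O_\lambda(mn)$. The lower bound holds for every irreducible $\pi$-reversible chain, with $D$ defined using its transitions.

*Proof.* For the lower bound we may assume $D>0$. Let $\sigma,\tau$ attain $D$, and put $L=\min\{H(\sigma),H(\tau)\}-D$. They lie in different components of $\{H>L\}$. One of these two components has probability between $\lambda^{L+D}/Z$ and $1/2$. The stationary flow out of it is at most $\pi(H\le L)\le\#\Omega\,\lambda^L/Z$. The bottleneck bound gives $T_{\rm mix}\ge\lambda^D/(4\#\Omega)$.

For the upper bound, join each pair $\sigma,\tau$ by an optimal simple path. The stationary flow through any step $\xi\xi'$ of this path is at least
$$\frac{\min\{\pi(\xi),\pi(\xi')\}}{2N}\ge\frac{\lambda^{-D}\pi(\sigma)\pi(\tau)}{2N}.$$
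So the inverse spectral gap is at most $2N(\#\Omega)^3\lambda^D$. The chain is an average of conditional expectations, one for each midpoint, so its spectrum is nonnegative. Thus $T_{\rm mix}\le\lceil{\rm gap}^{-1}\log(4/\min\pi)\rceil$. Now use (F1) and $H\le N(m+n)$. ∎

## 3. The optimal filling of a trapezoid

A *trapezoid* will always be a set $T=\{a\le x\le b,\ p(x)\le y\le q(x)\}$ of positive area, with $p\le q$ affine on $[a,b]$. Its width is $w(T)=b-a$.

For a lattice $\Lambda$, let $F(\Lambda,T)$ be the maximum of $\sum w(e)$ over noncrossing families of primitive segments in the interior of $T$. Put $\Phi(\Lambda,T)={\rm covol}(\Lambda)F(\Lambda,T)$. Both quantities are monotone in $T$ and superadditive over trapezoids with disjoint interiors. By planarity, such a family has at most three segments per lattice point.

For a map $A(x,y)=(\alpha x,\beta x+\gamma y)$ with $\alpha\gamma>0$, we have
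$$F(A\Lambda,AT)=|\alpha|F(\Lambda,T),\qquad \Phi(A\Lambda,AT)=\alpha^2|\gamma|\,\Phi(\Lambda,T).\tag{2}$$
Call a sequence of lattices *fine* if $\Lambda_k=t_k^{-1}g_k\mathbb Z^2$, where $t_k\to\infty$ and $g_k$ converges in $SL_2(\mathbb R)$.

**Proposition 5.** For every trapezoid $T$, the limit $f(T)=\lim_k\Phi(\Lambda_k,T)$ exists and is the same for all fine sequences. It is translation invariant, and $f(AT)=\alpha^2|\gamma|f(T)$ for $A$ as above. There is a constant $c\in[1,\infty)$ such that
$$f(T)\le c\,w(T)|T|,\quad\text{with equality for parallelograms.}\tag{3}$$

*Proof. Step 1: random lattices.* Let $\Lambda$ be Haar-random. Fix $0\le a<b$, and let
$$W_s=\{a\le x\le b,\ 0\le y\le sx\},\qquad u_s(x,y)=(x,y+sx).$$
Since $W_{s+s'}=W_s\cup u_sW_{s'}$,
$$F(\Lambda,W_{s+s'})\ge F(\Lambda,W_s)+F(u_{-s}\Lambda,W_{s'}).$$
By (F4), $\mathbb E F(\Lambda,W_s)\le3(b-a)|W_s|=O(s)$ and $u_{-1}$ is ergodic. By Kingman's theorem, $F(\Lambda,W_s)/s$ converges almost surely to a finite constant along the integers. By monotonicity it also converges along the reals.

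By (2),
$$\Phi(t^{-1}\Lambda,W_1)=t^{-2}F\big({\rm diag}(t^{-1},t)\Lambda,\ W_{t^2}\big).$$
The lattice on the right is again Haar-random. So the left side converges in probability to a constant as $t\to\infty$.

Call a trapezoid *pointed* if the lines of its top and bottom sides meet at the origin. Every pointed trapezoid $T_0$ has the form $AW_1$ for suitable $a,b,A$. By (2), $\Phi(t^{-1}\Lambda,T_0)$ converges in probability to a constant $f_0(T_0)$, and $f_0(\rho T_0)=\rho^3f_0(T_0)$ for $\rho>0$.

*Step 2: a given fine sequence.* Let $g_k\to g$ and $\varepsilon>0$. Suppose a translate of a trapezoid $K$ lies in the interior of a trapezoid $K'$. Then $g$ has a neighbourhood $U$ such that, for large $t$ and all $g',g''\in U$,
$$\Phi(t^{-1}g'\mathbb Z^2,K)\le\Phi(t^{-1}g''\mathbb Z^2,K')+\varepsilon.\tag{4}$$
To see this, apply $g''g'^{-1}$ to an optimal family in $K$. Then move it into $K'$ by a lattice vector within $O(1/t)$ of the given translation. There are $O(t^2)$ segments, and each width changes by $O(\|g''g'^{-1}-I\|)$.

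Given any $T$ and $\rho>1$, choose a pointed $T_0$ such that a translate of $T_0$ lies in the interior of $T$, and a translate of $T$ lies in the interior of $\rho T_0$. To obtain it, shrink $T$ slightly, tilt its top side if necessary, and translate.

The lattices $g'\mathbb Z^2$ with $g'\in U$ form a set of positive Haar measure that does not depend on $k$. So for large $k$, this set contains a lattice for which both limits of Step 1, for $T_0$ and $\rho T_0$, are attained to within $\varepsilon$ at $t=t_k$. Applying (4) twice and letting $\varepsilon\to0$ gives
$$f_0(T_0)\le\liminf\Phi(\Lambda_k,T)\le\limsup\Phi(\Lambda_k,T)\le\rho^3f_0(T_0).$$
The outer terms do not depend on the fine sequence or on the position of $T$. Letting $\rho\downarrow1$ proves existence, finiteness, independence of the sequence and translation invariance. Since $A\Lambda_k$ is also fine, (2) gives the formula for $f(AT)$.

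*Step 3: the constant.* Put $c=f([0,1]^2)$. The formula for $f(AT)$ gives equality in (3) for parallelograms. Any $T$ and its half-turn about the midpoint of its top side together form a parallelogram of width $w(T)$. The two pieces have the same value of $f$, so superadditivity gives (3).

Finally, consider a $j\times j$ lattice square. In each of its $j$ rows, join the lower left corner to all points on the top of the row, and the upper right corner to all points on the bottom. This noncrossing family has total width $j^3$. Hence $c\ge1$. ∎

## 4. Scaling limits of triangulations

Let $Q=[0,1]^2$. Let $\mathcal S$ be the compact space of closed segments in $Q$, including points, with the Hausdorff metric. Rescale the rectangle onto $Q$, and associate with $\sigma$ the measure $\mu_\sigma=(mn)^{-1}\sum_{e\in\sigma}\delta_e$ on $\mathcal S$. Then
$$\frac{H(\sigma)}{mn^2}=\int\Big(w+\frac mn\,h\Big)\,d\mu_\sigma.\tag{5}$$

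A *limit measure* is a weak limit $\mu$ of measures $\mu_{\sigma_k}$, where $m_k,n_k\to\infty$ and $m_k/n_k$ converges in $(0,\infty)$. The rescaled lattices $\Lambda_k=n_k^{-1}\mathbb Z\times m_k^{-1}\mathbb Z$ then form a fine sequence.

Members of ${\rm supp}\,\mu$ are limits of edges, so they do not cross. By (F1), their midpoints have distribution three times Lebesgue measure. In particular, $\mu$ has mass $3$, and the segments contained in any one line form a null set.

On each line, take the union of the relative interiors of the nondegenerate members of ${\rm supp}\,\mu$ lying on it. Its connected components are called *leaves*. Leaves are pairwise disjoint open segments. Each nondegenerate $e\in{\rm supp}\,\mu$ has its relative interior in a unique leaf $L(e)$.

Let $w_\mu(z)$ and $h_\mu(z)$ be the width and height of the leaf through $z$, or $0$ if there is none. These functions are Borel. Indeed, that a leaf extends past a given coordinate is witnessed by a finite chain of overlapping members of the support, which is a $\sigma$-compact condition. The same applies to the types defined in the next proof.

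**Proposition 6.** Let $\mu$ be a limit measure and $0<\varepsilon<1$. There are finitely many pairwise disjoint trapezoids $T_i\subset Q$ and pairwise disjoint open sets $O_i\subset\mathcal S$ such that, with $x_i=\int_{O_i}w\,d\mu$:

1. $\sum_i x_i\ge\int w\,d\mu-\varepsilon$;
2. $x_i\le(1+\varepsilon)f(T_i)$ and $|T_i|\le\varepsilon$;
3. no member of $O_j$ meets $T_i$ for $i\ne j$;
4. $\sum_i w(T_i)|T_i|\le\int_Qw_\mu+\varepsilon$.

*Proof.* Consider the leaves whose horizontal projection contains a given interval $[a,b]$ with $a<b$. Define the *level* of such a leaf as its ordinate at $x=(a+b)/2$. Over $[a,b]$ these leaves are ordered by level. The vertical gap between two of them is positive and affine, so it is at most twice the difference of their levels.

Call a nonvertical leaf $L$ *touched* if it meets a nondegenerate $e\in{\rm supp}\,\mu$ not collinear with it. There are only countably many touched leaves. To see this, choose a rational interval $[a,b]$ inside the projection of $L$, with the abscissa of the meeting point in its interior. On the side of $L$ where $e$ lies, a sufficiently close leaf spanning $[a,b]$ would cross $e$. So the level of $L$ is isolated on one side, and a subset of $\mathbb R$ has only countably many such points.

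Choose $0<\delta<\varepsilon/12$ so small that $\rho=\delta/(\varepsilon/6-2\delta)$ satisfies $(1+4\rho)^3\le1+\varepsilon$. Discard the segments of ${\rm supp}\,\mu$ with $w<\varepsilon/6$. This costs at most $\varepsilon/2$ in $\int w\,d\mu$.

The *type* of a remaining segment $e$ is the largest interval $[a,b]$ with endpoints in $\delta\mathbb Z$ inside the projection of $L(e)$. Its *core* is the part of $L(e)$ over $[a,b]$, and its level is taken with respect to $[a,b]$. There are finitely many types. We have $b-a\ge\varepsilon/6-2\delta$, and $e$ projects into $[a-\delta,b+\delta]$.

Discard also the segments whose leaf is touched or whose level is rational. They lie on countably many lines, so they form a null set. By inner regularity, choose for each type $\kappa$ a compact set $C_\kappa$ of remaining segments of that type, such that
$$\sum_\kappa\int_{C_\kappa}w\,d\mu\ge\int w\,d\mu-\varepsilon .$$
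The core and level are continuous on $C_\kappa$, so the union $Z_\kappa$ of its cores is compact.

For $\kappa'\ne\kappa$, the set $Z_\kappa$ is disjoint from $Z_{\kappa'}$ because leaves are disjoint. It is also disjoint from every $e\in C_{\kappa'}$: if $e$ meets an untouched leaf $L$, then $L(e)=L$. By compactness, $Z_\kappa$ is at positive distance from $Z_{\kappa'}$ and from the union of the segments in $C_{\kappa'}$.

Take a small rational $\eta\in(0,\varepsilon)$. Split each $C_\kappa$ according to which interval $[j\eta,(j+1)\eta]$ contains the level. Levels are irrational, so this gives finitely many disjoint compact sets $K_i$. Drop those with only one core, which are null.

Let $T_i$ be the trapezoid between the lowest and highest cores of $K_i$. It has area at most $\eta$ and lies within distance $2\eta$ of the corresponding $Z_\kappa$. For $i\ne j$ of the same type, the ordering of cores shows that $T_i$ misses $T_j$ and every segment of $K_j$. For different types, the same holds when $\eta$ is small.

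As $\eta\to0$, the area of the $2\eta$-neighbourhood of $Z_\kappa$ tends to $|Z_\kappa|$. Since $w_\mu\ge b-a$ on $Z_\kappa$, property 4 holds for small $\eta$.

Every point of a segment of $K_i$ has the form $(1+s)z-sz'$, with $z,z'\in T_i$ and $0\le s\le\rho$. A planar convex body with centroid at the origin satisfies $-T\subset2T$. So these segments lie in the interior of $T_i^+$, the dilate of $T_i$ by $1+4\rho$ about its centroid.

Choose disjoint open neighbourhoods $O_i$ of the $K_i$ whose members still lie in the interior of $T_i^+$ and still miss $T_j$ for $j\ne i$. Properties 1 and 3 hold. Since $O_i$ is open,
$$x_i\le\liminf_k\int_{O_i}w\,d\mu_{\sigma_k}\le\lim_k\Phi(\Lambda_k,T_i^+)=(1+4\rho)^3f(T_i).$$
This gives property 2. ∎

Combine Proposition 6 with (3) and let $\varepsilon\to0$. Doing the same with the axes interchanged, we obtain
$$\int w\,d\mu\le c\int_Qw_\mu,\qquad\int h\,d\mu\le c\int_Qh_\mu.\tag{6}$$

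## 5. The cost of a fault

A *lamination* is a nonempty compact set $\mathcal L\subset\mathcal S$ of pairwise noncrossing segments. Let $\ell_{\mathcal L}(z)$ be the largest value of $\ell$ among members containing $z$, or $0$ if there is none. Put
$$J(\mathcal L)=\int_Q\ell_{\mathcal L}(z)\,dz .$$

The *excess* of a segment is $\ell-1$. A segment of positive excess is neither horizontal nor vertical. Call it *rising* or *falling* according to the sign of its slope. Let $a_+(\mathcal L)$ and $a_-(\mathcal L)$ be the largest excesses of rising and falling members, or $0$ if there are none.

**Proposition 7.** If $a_+(\mathcal L)=a_-(\mathcal L)$, then $J(\mathcal L)\le33/25$.

By comparison, the chords parallel to a diagonal of $Q$ have $J=4/3=33/25+1/75$.

*Proof.* Let $a$ be the common value. For $0<t\le a$, let $\mathcal L_t$ consist of the members with excess at least $t$, and let $V(t)$ be the area they cover. Then
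$$J(\mathcal L)\le1+\int_0^aV(t)\,dt.\tag{7}$$

*Step 1: two uncovered triangles.* The *lower shadow* of $S\in\mathcal L_t$ is the open set of points directly and strictly below its relative interior. Call $S$ *lowest* if no member of $\mathcal L_t$ meets this shadow. Define *highest*, *leftmost* and *rightmost* in the same way.

Such members exist. For a finite family, first merge collinear members whose relative interiors overlap. Shrink the resulting segments slightly, apply (F3), and let the shrinking tend to zero. Any original member of the resulting extreme segment is extreme. For $\mathcal L_t$, take a limit of extreme members of increasing finite subfamilies with dense union. The limit is extreme because meeting a shadow is an open condition.

Each $S\in\mathcal L_t$ cuts its axis-parallel bounding box into two open triangles, its *wings*. Each wing has area $wh/2\ge(w+h-1)/2\ge t/2$. The right wing of a rising segment is its lower wing. The right wing of a falling segment is its upper wing. We use the following observation and its analogues in the other three directions.

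> The left wing of a leftmost member is not covered by $\mathcal L_t$ at any point, and it is disjoint from the right wing of every member.

Indeed, that wing lies in the left shadow. If it shared a point with the right wing of $S'$, then $S'$ would have a point further left in that shadow.

Applying this to a leftmost and a rightmost member gives
$$V(t)\le1-t.\tag{8}$$
If $a\le2/5$, then (7) gives $J\le1+a-a^2/2\le33/25$. From now on assume $a>2/5$.

*Step 2: the two longest segments.* Let $S=PR$ be rising and $S'=P'R'$ be falling, both of excess $a$, with left endpoints $P$ and $P'$. Put $d=1-2a$. We claim that $d\ge0$ and that, after a symmetry of $Q$,
$$x(P)+y(P)\le d,\qquad x(P')+1-y(P')\le d,\qquad x(R),\,x(R')\ge1-2d.\tag{9}$$

Use the coordinates $u=x+y-1$ and $v=y-x$, in which $Q=\{|u|+|v|\le1\}$. From left to right, $u$ increases by $\ell$ along a rising segment, and $v$ decreases by $\ell$ along a falling one. Hence $u(R)\ge a$. Also, a falling segment of excess at least $t$ satisfies
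$$v\ge t\text{ at its left end},\qquad v\le-t\text{ at its right end},\qquad |u|\le1-t\text{ throughout}.\tag{10}$$

Since $S$ and $S'$ do not cross, one lies in a closed half-plane bounded by the line of the other. By symmetry, assume that $S$ lies on or below the line of $S'$.

Consider the chord of $Q$ containing $S'$. The segment from $R$ to $(1,1)$ meets this chord, so the chord has an endpoint $B$ with $u(B)\ge u(R)$. By (10),
$$a\le u(R)\le u(B)\le1-a.$$
Thus $d\ge0$. Reflecting in $y=x$ if necessary, assume that $B$ is the right endpoint of the chord. Since $u(B)>0$, it lies on the side $x=1$, and $y(B)=u(B)\ge a$. Therefore
$$u(P)=u(R)-1-a\le-2a,$$
$$v(P')\ge v(B)+1+a=u(B)+a\ge2a,$$
$$x(R')=y(R')-v(R')\ge2a.$$
This proves all of (9) except the bound on $x(R)$.

Put $p=x(P')\le d$. Then $u(P')\le p$ and $u(B)\le v(P')-a\le1-a-p$. Let $s=1-2d=4a-1\in(3/5,1]$ and $Y=(1-s)P'+sB$. Then $x(Y)\ge s$, and
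$$u(Y)\le s(1-a)+(1-2s)p\le s(1-a)=a-d^2\le a.$$
Along the line of $S'$, the coordinate $u$ strictly increases from left to right, because $u(P')\le d<a\le u(B)$. The point of this line with abscissa $x(R)$ has $u\ge u(R)\ge a$. Hence $x(R)\ge x(Y)\ge s$, which completes (9).

*Step 3: a third uncovered triangle.* Let $2d<t\le a$. By (9), $v\le2d$ on $S$.

Let $G\in\mathcal L_t$ be falling, with left endpoint $G_1$ and right endpoint $G_2$. Since $x(G_1)\le1-t<x(R)$ and $x(G_2)\ge t>x(P)$, the horizontal projections of $G$ and $S$ overlap in a nondegenerate interval. At the left end of that interval, $S$ is strictly below $G$:

- If that end is $x(P)$, use $x+y\ge t$ on $G$ and $x(P)+y(P)\le d$.
- If it is $x(G_1)$, use $v(G_1)\ge t$ and $v\le2d$ on $S$.

So $G$ is not lowest, and every lowest member is rising. The conditions (9) are symmetric under $y\mapsto1-y$, so every highest member is falling.

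Take the lower wing of a lowest member, the upper wing of a highest member, and the left wing of a leftmost member. The first two are right wings. By the observation in Step 1, all three are uncovered and pairwise disjoint. Thus $V(t)\le1-3t/2$ for $2d<t\le a$.

Together with (7) and (8), this gives
$$J\le1+a-\tfrac34a^2+(1-2a)^2 .$$
The right side is convex in $a$. It equals $33/25$ at $a=2/5$ and $21/16<33/25$ at $a=1/2$. ∎

## 6. Proof of Theorem 1

The next proposition is the topological obstruction. Mirror images are taken under $x\mapsto1-x$.

**Proposition 8.** Let $m_k,n_k\to\infty$ with $m_k/n_k\to r\in(0,1]$. Let $\Gamma_k$ be a sequence of triangulations from some $\sigma_k$ to its mirror image, in which consecutive terms differ in $o(n_k^2)$ edges, uniformly. Then
$$\limsup_k\ \min_{\xi\in\Gamma_k}\frac{H(\xi)}{m_kn_k^2}\le c\Big(1+\frac{8r}{25}\Big).$$

*Proof.* Otherwise, along a subsequence, the minimum is at least $c(1-r+r\theta)$ for some $\theta>33/25$.

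The measures on $\mathcal S$ of mass at most $5$ form a compact space under the bounded Lipschitz metric. Pass to a subsequence along which $\mu_{\sigma_k}\to\mu_0$ and the sets $\{\mu_\xi:\xi\in\Gamma_k\}$ converge in Hausdorff distance to a compact set $\mathcal M$. The step sizes tend to zero, so $\mathcal M$ is connected. It consists of limit measures, and it contains $\mu_0$ and its mirror image.

For $\mu\in\mathcal M$, let $\mathcal L_\mu$ be the closure in $\mathcal S$ of the set of closures of leaves. This is a lamination. By (5), (6) and $w_\mu\le1$,
$$c(1-r+r\theta)\le c\int_Q(w_\mu+rh_\mu)\le c\big(1-r+rJ(\mathcal L_\mu)\big).$$
Thus $J(\mathcal L_\mu)\ge\theta$.

Call a lamination $\mathcal L$ *admissible for* $\mu$ if $J(\mathcal L)\ge\theta$ and none of its members crosses a member of ${\rm supp}\,\mu$. In particular, $\mathcal L_\mu$ is admissible. Let $\mathcal M_\pm$ be the set of $\mu\in\mathcal M$ having an admissible lamination with $a_\pm\ge a_\mp$. These two sets cover $\mathcal M$. Both are nonempty, as one sees from $\mu_0$ and its mirror image.

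Both sets are also closed. Suppose $\mu_j\to\mu$, with admissible laminations $\mathcal L_j$. Pass to a Hausdorff limit $\mathcal L_j\to\mathcal L$.

- Crossing is an open condition, and every member of ${\rm supp}\,\mu$ is a limit of members of ${\rm supp}\,\mu_j$. So $\mathcal L$ is a lamination that does not cross ${\rm supp}\,\mu$.
- We have $\limsup_j\ell_{\mathcal L_j}\le\ell_{\mathcal L}$ pointwise. So $J(\mathcal L)\ge\theta$ by Fatou's lemma.
- The quantities $a_\pm$ are maxima of continuous functions on $\mathcal S$. So $a_\pm(\mathcal L_j)\to a_\pm(\mathcal L)$.

By connectedness, there is $\mu\in\mathcal M_+\cap\mathcal M_-$. By symmetry, suppose that $a_+(\mathcal L_\mu)\ge a_-(\mathcal L_\mu)$. Choose an admissible $\mathcal L'$ with $a_-(\mathcal L')\ge a_+(\mathcal L')$. No member of $\mathcal L'$ crosses a member of $\mathcal L_\mu$, since it would then cross a leaf and hence a member of ${\rm supp}\,\mu$.

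Both $a_+(\mathcal L_\mu)$ and $a_-(\mathcal L')$ are positive, because $\theta>1$. If $a_+(\mathcal L_\mu)\ge a_-(\mathcal L')$, shorten a longest rising member of $\mathcal L_\mu$ to excess $a_-(\mathcal L')$ and add it to $\mathcal L'$. Otherwise, shorten a longest falling member of $\mathcal L'$ to excess $a_+(\mathcal L_\mu)$ and add it to $\mathcal L_\mu$.

In either case we obtain a lamination with $a_+=a_-$ and $J\ge\theta$. This contradicts Proposition 7. ∎

It remains to find a triangulation of greater length. For an integer $M\ge2$, take the parallelograms
$$\Big\{0\le x\le1-\tfrac{j+1}M,\quad \tfrac jM\le y-x\le\tfrac{j+1}M\Big\},\qquad 0\le j\le M-2,$$
together with their half-turns about the centre of $Q$. They have disjoint interiors. By (3), the sum of their $f$-values tends to $2c\int_0^1(1-s)^2ds=2c/3$ as $M\to\infty$. Every segment inside one of them has $h\ge w-1/M$.

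Fill each parallelogram optimally and extend to a triangulation by (F2). Using (5) and then letting $M\to\infty$, we get
$$\liminf\ \max_\sigma\frac{H(\sigma)}{mn^2}\ge\frac{2c}3(1+r).$$

Apply Proposition 8 to optimal paths from a maximizer of $H$ to its mirror image. This gives
$$\liminf\frac D{mn^2}\ \ge\ c\Big(\frac23(1+r)-1-\frac{8r}{25}\Big)=c\,\frac{26r-25}{75}.$$
The argument applies to any chain changing $o(n^2)$ edges per step. Since $c\ge1$, Lemma 4 proves Theorem 1. ∎

## 7. Proof of Theorem 2

Let $m_k,n_k\to\infty$ with $m_k/n_k\to r\in(0,1]$, and put $X(\sigma)=\int w\,d\mu_\sigma$. We show that this horizontal part of the length has no barriers at leading order.

For each trapezoid $T\subset Q$, fix a family $E_k(T)$ attaining $F(\Lambda_k,T)$, and call it the *filling* of $T$. Fix $\varepsilon=1/M$, with $M\ge2$ an integer. Call the sets $[0,1]\times[j\varepsilon,(j+1)\varepsilon]$, for $1\le j\le M-1$, *slabs*. Fix a triangulation $\sigma_k^*$ containing the fillings of all slabs.

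**Lemma 9.** For large $k$, every $\sigma\in\Omega_{m_k,n_k}$ is joined to $\sigma_k^*$ by a flip path along which $X\ge X(\sigma)-(5+3c)\varepsilon$.

*Proof.* Otherwise, take a subsequence of counterexamples $\sigma_k$ with $\mu_{\sigma_k}\to\mu$. Put $X_0=\int w\,d\mu\le3$, and take $T_i,O_i,x_i$ from Proposition 6. With $W=\sum_if(T_i)$, that proposition and (3) give
$$f(T_i)\le c\varepsilon,\qquad X_0-4\varepsilon\le\sum_i\min\{x_i,f(T_i)\}\le W\le c.\tag{11}$$

We use the following consequence of (F2). Let $E^0,\dots,E^q$ be noncrossing families of primitive segments, with $q\ge1$. Then any triangulation containing $E^0$ is joined to any triangulation containing $E^q$ by a flip path in which every state contains some $E^{j-1}\cap E^j$.

So it suffices to give such a sequence and to bound from below the *retained width* at each step. This is the total width of $E^{j-1}\cap E^j$, divided by $m_kn_k$. The trapezoids and the number of steps below do not depend on $k$, so all $o(1)$ terms are uniform.

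*Stage 1: pass to fillings.* Start with $\bigcup_i(\sigma_k\cap O_i)$. For one index $i$ at a time, replace $\sigma_k\cap O_i$ by $E_k(T_i)$. These families are noncrossing by property 3 and the disjointness of the $T_i$. Since the $O_i$ are open, (11) shows that the retained width is at least $X_0-4\varepsilon-c\varepsilon-o(1)$.

*Stage 2: flatten.* Let $A_s(x,y)=(x,sy)$, so that $f(A_sT_i)=sf(T_i)$. The $T_i$ are disjoint compact sets. We can therefore choose $1=s_0>s_1>\dots>s_q=\varepsilon$, with gaps at most $\varepsilon$, such that
$$A_{s_j}T_i\cap A_{s_{j+1}}T_{i'}=\varnothing\qquad\text{for }i\ne i'.$$

At time $j$, the family consists of the fillings of all $A_{s_j}T_i$ and of all slabs contained in $\{y\ge s_j\}$. These slabs have total area at least $1-s_j-\varepsilon$.

To reach time $j+1$, replace $E_k(A_{s_j}T_i)$ by $E_k(A_{s_{j+1}}T_i)$ for one $i$ at a time. Then add the fillings of any newly available slabs. All intermediate families are noncrossing. Up to $o(1)$, the retained width is at least
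$$s_{j+1}W-c\varepsilon+c(1-s_j-\varepsilon)\ \ge\ s_{j+1}W+(1-s_{j+1})c-3c\varepsilon\ \ge\ W-3c\varepsilon .$$

At time $q$, all slabs are filled. As the last step, delete all other segments. This retains width $c(1-\varepsilon)-o(1)\ge W-c\varepsilon-o(1)$, and the resulting family lies in $\sigma_k^*$.

By (11), the resulting flip path has $X\ge X_0-(4+3c)\varepsilon-o(1)$ throughout. Since $X(\sigma_k)\to X_0$, this contradicts the choice of $\sigma_k$. ∎

Return to unscaled coordinates. An edge whose midpoint has ordinate $y$ satisfies $h\le2\min\{y,m-y\}$. Summing over the midpoints in (F1) gives, uniformly in $\sigma$,
$$0\le H(\sigma)-mn^2X(\sigma)\le\big(\tfrac32+o(1)\big)m^2n .$$
Join any two triangulations through $\sigma_k^*$ using Lemma 9. It follows that
$$D\le\big(\tfrac32+o(1)\big)m^2n+(5+3c)\varepsilon\,mn^2 .$$
Since $r>0$ and $\varepsilon$ can be arbitrarily small, $D\le(\frac32+o(1))m^2n$. Lemma 4 proves Theorem 2. ∎
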